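# Neutrino Factories: a direct test of T violation in neutrino oscillations without lepton charge measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A direct test of $T$ violation at a neutrino factory has so far been understood to need a lepton charge measurement, polarized muons or a second neutrino beam. We show that it needs none of these. If $\mu^+$ and $\mu^-$ are stored with energies in the ratio $3:2$, the $\nu_e$ spectrum of one run reproduces exactly the $\nu_\mu$ spectrum of the other. $T$ invariance then implies an inequality between two charge-blind event counts, for any detector response and without an oscillation model. Standard oscillations with normal ordering and $\delta$ near $-\pi/2$ violate it. We give a test valid at any sample size, and the optimal event weights. We also prove that a scan of the muon energy lets a charge-blind detector determine all twelve oscillation probabilities of the factory, and hence both the $CP$ and the $T$ asymmetry.

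## 1. Introduction

The coming long baseline experiments will measure the phase $\delta$ mainly by fitting a three-flavor model to $\nu_\mu\to\nu_e$ and $\bar\nu_\mu\to\bar\nu_e$ data. A neutrino factory [1] also supplies $\nu_e$, and so gives access to
$$\Delta_T=P(\nu_\mu\to\nu_e)-P(\nu_e\to\nu_\mu).$$
For a symmetric density profile, $\Delta_T\neq0$ proves that $T$ is violated [2].

The difficulty is that each appearance signal comes with a beam component of the same flavor and opposite lepton charge. Rubbia [3] concluded that $CP$ and $T$ violation can be fully explored together only by measuring the charges of both muons and electrons. He proposed a magnetized liquid argon detector with a 20% electron efficiency. Since the electron charge is measurable only below about 5 GeV, he restricted the $T$ test to a baseline of 732 km (see also [4]).

Later work has relaxed this requirement in several ways.

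- Ota, Sato and Kuno [5] replace the electron charge by an extrapolation in muon polarization.
- Huber and Schwetz [6] observed that the oscillation itself removes the right-sign muons near the first maximum, an idea we use below. They, and later Denton and Gehrlein [7], obtain $\delta$ with non-magnetic detectors through a three-flavor fit.
- Kitano, Sato and Sugama [8] measure $\Delta_T$ without charge identification. They take $\nu_\mu\to\nu_e$, and the survival probability needed to subtract the background, from a separate pion-decay beam.
- Schwetz and Segarra [9] test $T$ by comparing several baselines within a parameterization of the $L$ dependence (see also [10]).

*To our knowledge, the test below is the first to need only unpolarized muons, one baseline and no charge information, while assuming nothing about the form of the oscillation probabilities.* All numbers in this paper are hand evaluations of the formulas shown.

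## 2. Detectors without charge measurement

We describe a detector by its response. For an event sample $s$, let $R^s_\beta(E)\ge0$ be the number of selected events per unit fluence of $\nu_\beta$ with true energy $E$. Let $\bar R^s_\beta(E)$ be the same for $\bar\nu_\beta$.

These bounded functions contain the cross sections, efficiencies, energy smearing, flavor confusion, neutral currents and tau decays. Nothing in the selection needs to distinguish $\nu$ from $\bar\nu$.

## 3. The oscillation physics at the neutrino factory

Write $P_{\alpha\beta}(E)=P(\nu_\alpha\to\nu_\beta)$, and $\bar P_{\alpha\beta}$ for antineutrinos. We assume that propagation conserves energy and does not convert $\nu$ into $\bar\nu$. Beyond this we use only
$$P_{\alpha\beta},\bar P_{\alpha\beta}\ge0,\qquad \sum_{\beta=e,\mu,\tau}P_{\alpha\beta}\le1,\qquad\sum_{\beta=e,\mu,\tau}\bar P_{\alpha\beta}\le1. \tag{1}$$
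Sterile states, non-standard matter effects, decoherence and invisible decay are thus allowed. We call the probabilities *$T$-invariant* if $P_{\mu e}=P_{e\mu}$ and $\bar P_{\mu e}=\bar P_{e\mu}$.

The on-axis fluences from $\mathcal N$ unpolarized muon decays at energy $E_\mu$ are [1]
$$\Phi_\mu=C\mathcal N\,\frac{2E^2(3E_\mu-2E)}{E_\mu^2},\qquad \Phi_e=C\mathcal N\,\frac{12E^2(E_\mu-E)}{E_\mu^2},\qquad E<E_\mu, \tag{2}$$
with $C=1/(\pi m_\mu^2L^2)$. They refer to $(\nu_\mu,\bar\nu_e)$ for stored $\mu^-$ and to $(\bar\nu_\mu,\nu_e)$ for stored $\mu^+$.

## 4. Matched beams

Consider two runs:

- $\mathcal N$ decays of $\mu^-$ at energy $E_\mu$;
- $\frac34\mathcal N$ decays of $\mu^+$ at energy $\frac32E_\mu$.

The $\nu_e$ fluence of the second run is
$$C\,\frac{3\mathcal N}{4}\,\frac{12E^2(\frac32E_\mu-E)}{\frac94E_\mu^2}=C\mathcal N\,\frac{2E^2(3E_\mu-2E)}{E_\mu^2}\equiv\Phi(E). \tag{3}$$
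*At every energy below $E_\mu$, this equals the $\nu_\mu$ fluence of the first run.*

With $x=E/E_\mu<1$, the accompanying $\bar\nu_e$ and $\bar\nu_\mu$ fluences are $r_-\Phi$ and $r_+\Phi$, where
$$r_-=\frac{6(1-x)}{3-2x},\qquad r_+=\frac{9-4x}{6(3-2x)}. \tag{4}$$

## 5. Direct search for T violation

### 5.1 The counting inequality

Choose any electron-like sample in the $\mu^-$ run and any muon-like sample in the $\mu^+$ run. Their expected counts satisfy
$$N_e=\int_0^{E_\mu}\Phi\sum_\beta\left(P_{\mu\beta}R^e_\beta+r_-\bar P_{e\beta}\bar R^e_\beta\right)dE,\qquad N_\mu\ge\int_0^{E_\mu}\Phi\,P_{e\mu}R^\mu_\mu\,dE .$$
The second relation holds because all omitted contributions are non-negative.

Fix $\lambda>0$ and insert $P_{e\mu}=P_{\mu e}-\Delta_T$:
$$\begin{aligned}N_e-\lambda N_\mu\le\int_0^{E_\mu}\Phi\Big[&P_{\mu e}(R^e_e-\lambda R^\mu_\mu)+P_{\mu\mu}R^e_\mu+P_{\mu\tau}R^e_\tau\\&+r_-\sum_\beta\bar P_{e\beta}\bar R^e_\beta+\lambda R^\mu_\mu\Delta_T\Big]dE .\end{aligned}$$
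By Eq. (1), the first three terms together are at most the largest of their coefficients, which is non-negative. The same holds for the antineutrino sum. Define
$$N_0=\int_0^{E_\mu}\Phi\Big[\max\{R^e_e-\lambda R^\mu_\mu,\ R^e_\mu,\ R^e_\tau\}+r_-\max_\beta\bar R^e_\beta\Big]dE, \tag{5}$$
which contains no oscillation probability. We obtain
$$N_e-N_0-\lambda N_\mu\ \le\ \lambda\int_0^{E_\mu}\Phi\,R^\mu_\mu\,\Delta_T\,dE. \tag{6}$$

**For any detector response, $T$ invariance therefore implies**
$$\boxed{N_e-N_0\le\lambda N_\mu} \tag{7}$$
Exchanging the muon signs gives the corresponding test for antineutrinos.

The meaning of $N_0$ is simplest when $E_\mu$ is below the tau threshold of about 3.5 GeV. Neutral current universality then gives $R^e_\tau\le R^e_\mu$. Suppose that the electron sample accepts $\bar\nu_e$ more readily than other antineutrinos, and that $R^e_e\le\lambda R^\mu_\mu$. Then $N_0$ is exactly the electron-like count without oscillations, which a near detector with the same response measures.

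*For $\lambda=1$, Eq. (7) says that the electron excess of the $\mu^-$ run cannot exceed the muon count of the $\mu^+$ run.* The only cross-section input is the bound $\lambda$ on the ratio of electron to muon acceptance. Above threshold, an upper bound on the tau acceptance is also needed.

The inequality is robust in two further respects. Overestimating $N_0$, or ignoring a background in the muon sample, cannot produce a false violation. Also, the derivation needs only that the $\nu_e$ fluence be at least the $\nu_\mu$ fluence, so corrections to Eq. (2) can be absorbed in $\lambda$.

### 5.2 A test valid at any sample size

Let $n_e$ and $n_\mu$ be the observed, independent Poisson counts. Fix $0<\theta<1/\lambda$ in advance and set
$$\Lambda=(1+\theta)^{n_e}(1-\lambda\theta)^{n_\mu}e^{-\theta N_0}. \tag{8}$$
A Poisson variable with mean $N$ has $\langle t^n\rangle=e^{(t-1)N}$. Under $T$ invariance, Eq. (7) then gives
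$$\langle\Lambda\rangle=e^{\theta(N_e-N_0-\lambda N_\mu)}\le1 .$$
By Markov's inequality, *$1/\Lambda$ is a valid $p$-value for every $T$-invariant hypothesis at once.*

If $N_0$ comes from an independent near count $n_0$ with mean $N_0/\eta$, replace $e^{-\theta N_0}$ by $(1-\eta\theta)^{n_0}$, with $\eta\theta<1$. The expectation is unchanged. This construction, and the likelihood-ratio argument of the next section, follow the general theory of tests of convex hypotheses [11, 12].

## 6. The optimal charge-blind discriminant

Consider an ideal detector that measures the energy and flavor of $e$ and $\mu$ charged current events, and nothing else. Let the cross sections be $\sigma$ for neutrinos and $\kappa\sigma$ for antineutrinos. Put $a=\kappa r_-$ and $b=\kappa r_+$.

In units of the spectrum $n(E)$ of neutrino interactions for the fluence $\Phi$, the detector records
$$\begin{aligned}\mu^-\text{ run:}&\quad X=P_{\mu e}+a\bar P_{ee},& X'&=P_{\mu\mu}+a\bar P_{e\mu},\\ \mu^+\text{ run:}&\quad Y=P_{e\mu}+b\bar P_{\mu\mu},& Y'&=P_{ee}+b\bar P_{\mu e}.\end{aligned}$$
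At each energy, Eq. (7) with $\lambda=1$ becomes $W\le0$, where
$$W\equiv X-a-Y=\Delta_T-a\,(1-\bar P_{ee})-b\,\bar P_{\mu\mu}. \tag{9}$$

We now show that no better discriminant exists in an energy window where
$$0<Y\le b,\qquad \max(X-a,0)+\max(X',Y')\le1 . \tag{10}$$
These conditions are mild near the first maximum. For three flavors, the second follows from $P_{\mu\tau}\ge a\bar P_{e\mu}$ and $P_{\tau e}\ge b\bar P_{\mu e}$, since $X-a\le P_{\mu e}$.

Set $\theta(E)=0$ where $W\le0$. Where $W>0$, let $\theta\in(0,1)$ be the root of
$$\frac{X}{1+\theta}-\frac{Y}{1-\theta}=a .$$
The root exists and is unique, because the left side decreases from $X-Y>a$ to $-\infty$.

Put $X_0=X/(1+\theta)$, $Y_0=Y/(1-\theta)$ and $q=\max(X_0-a,0)$. Consider the $T$-invariant probabilities
$$\begin{gathered}P_{\mu e}=P_{e\mu}=q,\quad P_{\mu\mu}=X',\quad P_{ee}=Y',\\ \bar P_{\mu e}=\bar P_{e\mu}=0,\quad\bar P_{ee}=\frac{X_0-q}{a},\quad\bar P_{\mu\mu}=\frac{Y_0-q}{b},\end{gathered} \tag{11}$$
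with all others zero. They satisfy Eq. (1), for the following reasons.

- The neutrino rows do so by Eq. (10), since $X_0\le X$.
- Where $W\le0$, we have $q\le Y\le b$, so both antineutrino entries lie in $[0,1]$.
- Where $W>0$, we have $q=Y_0$, so $\bar P_{ee}=1$ and $\bar P_{\mu\mu}=0$.

They produce the spectra $(X_0,X',Y_0,Y')$. In particular, *the four spectra admit a $T$-invariant explanation if and only if $W\le0$ throughout the window.*

Since $X+Y-X_0-Y_0=\theta a$, the Poisson likelihood ratio of the true probabilities to those of Eq. (11) is
$$\Lambda_*=\prod_{i}\big(1+\theta(E_i)\big)\prod_{j}\big(1-\theta(E_j)\big)\,\exp\Big(-\!\int n\,a\,\theta\,dE\Big). \tag{12}$$
Here $i$ runs over the electrons of the $\mu^-$ run and $j$ over the muons of the $\mu^+$ run. As in Section 5.2, $\langle\Lambda_*\rangle\le1$ under every $T$-invariant hypothesis.

Let $\Lambda'\ge0$ be any other function of the four samples with this property. Jensen's inequality gives
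$$\langle\ln(\Lambda'/\Lambda_*)\rangle_{\rm true}\le\ln\langle\Lambda'/\Lambda_*\rangle_{\rm true}=\ln\langle\Lambda'\rangle_{(11)}\le0 .$$
*The weighted form (12) of the counting test thus gives the largest expected log-evidence against $T$ invariance that Eq. (1) allows.* For small $\theta$, its value is $\frac12\int_{W>0}n\,W^2/(X+Y)\,dE$.

## 7. Direct extraction of all twelve probabilities

Inequality (7) is one-sided. Running at more muon energies removes this restriction.

For the ideal detector, two $\mu^-$ runs give $X_j=P_{\mu e}+a_j\bar P_{ee}$, each normalized to its own $\nu_\mu$ fluence. Here $a_1\ne a_2$, because $r_-$ is strictly monotonic. Hence
$$P_{\mu e}=\frac{a_2X_1-a_1X_2}{a_2-a_1},$$
and the other electron and muon channels follow in the same way.

Good energy resolution is not essential for identifying the probabilities. Take finitely many event classes, and collect their known responses to $\nu_\beta$ and $\bar\nu_\beta$ into vectors $u_\beta(E)$ and $v_\beta(E)$. Assume that on a bounded open energy interval $I$:

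1. the vectors are continuously differentiable;
2. the three $u_\beta$ are linearly independent, and so are the three $v_\beta$;
3. the three derivatives $u'_\beta$ are linearly independent modulo $V=\mathrm{span}\{u_\gamma,v_\gamma\}$, and so are the three $v'_\beta$.

A strictly charge-blind detector, with $v_\beta\propto u_\beta$, can meet these conditions. Take three flavor classes, with the independent columns $c_\beta$ of a constant confusion matrix. Split each class by one visible-energy cut, passed by a fraction $\rho_\beta(E)$ with $\rho_\beta'\neq0$. Then $u_\beta=\sigma_\beta\,c_\beta\otimes(1-\rho_\beta,\rho_\beta)$. Modulo $V$, its derivative is $\sigma_\beta\rho'_\beta\,c_\beta\otimes(-1,1)$, and these three vectors are independent.

For stored $\mu^-$ of energy $\epsilon$, multiply the vector of expected counts by $\epsilon^2/C\mathcal N$. By Eq. (2), the result is
$$M(\epsilon)=\int_0^\epsilon E^2\big[2(3\epsilon-2E)f+12(\epsilon-E)h\big]dE,$$
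where $f=\sum_\beta P_{\mu\beta}u_\beta$ and $h=\sum_\beta\bar P_{e\beta}v_\beta$. Almost everywhere,
$$M'(\epsilon)=2\epsilon^3f(\epsilon)+6\int_0^\epsilon E^2(f+2h)\,dE. \tag{13}$$

Suppose that two measurable sets of probabilities give the same $M$ on $I$, and let $f$ and $h$ refer to their difference. By Eq. (13), $f$ agrees almost everywhere with a locally Lipschitz function on $I$. By conditions 1 and 2, so do the differences $\delta P_{\mu\beta}$. Differentiating again gives
$$\frac{M''}{2E^2}=Ef'+6(f+h)=0. \tag{14}$$
Modulo $V$, this reads $\sum_\beta\delta P_{\mu\beta}\,u'_\beta=0$, so $\delta P_{\mu\beta}=0$ by condition 3. Then $h=0$, and $\delta\bar P_{e\beta}=0$ by condition 2. The $\mu^+$ runs are treated identically, with $u$ and $v$ exchanged.

**A scan of the muon energy over $I$ thus determines all twelve probabilities almost everywhere on $I$, and with them the $CP$, $T$ and $CPT$ discriminants of Ref. [3].**

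Finitely many runs suffice to reveal a violation. The $T$-invariant probabilities obeying Eq. (1) form a convex, weak-$*$ compact subset of $L^\infty$, on which every count is a continuous linear functional.

Suppose $\Delta_T\ne0$ on a subset of $I$ of positive measure. For each muon sign and energy, consider the closed set of $T$-invariant probabilities that reproduce the true counts. By the result just proved, these sets have empty intersection. By compactness, finitely many of them already do. For those runs, the $T$-invariant counts form a compact convex set that excludes the true counts, and a hyperplane separates the two.

*Every $T$ asymmetry, of either sign, therefore violates some linear inequality among finitely many charge-blind counts.*

Some energy sensitivity is necessary. Take $u_\beta=Ec_\beta$ and $v_\beta=\kappa Ec_\beta$ with constant $\kappa$. For a smooth $\psi$ of compact support in $I$, the changes
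$$\delta P_{\mu e}=-\delta P_{\mu\tau}=\psi,\qquad\delta\bar P_{ee}=-\delta\bar P_{e\tau}=-\frac{7\psi+E\psi'}{6\kappa}$$
solve Eq. (14). They shift $\Delta_T$ and leave every count unchanged. For small $\psi$, they preserve Eq. (1) whenever the original probabilities are positive and continuous.

## 8. Propagation in matter

It remains to show that standard oscillations violate the simple inequality (7). Of the two losses in Eq. (9), $\bar P_{\mu\mu}$ nearly vanishes at the first maximum [6]. The other is reduced by matter for the normal ordering.

Let $D=7.56\times10^{-5}\,{\rm eV^2}\,(\rho/{\rm g\,cm^{-3}})(E/{\rm GeV})$ and $A=DL/4E$. At the first maximum, to leading order,
$$1-\bar P_{ee}\simeq\sin^22\theta_{13}\,\frac{\cos^2A}{(1+2A/\pi)^2}.$$
At 2900 km this is about six times smaller than in vacuum, while $\Delta_T$ is slightly enhanced. *The Earth keeps the $\bar\nu_e$ background close to its unoscillated value, so little is lost by subtracting the largest value it could have.*

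For the numbers we use the exact constant-density formulas [13, 14]. Put $m_2=\Delta m^2_{21}$, $m_3=\Delta m^2_{31}$ and $H=U\,{\rm diag}(0,m_2,m_3)\,U^\dagger$. The squared masses in matter, $z_i$, are the roots of $p(z)=z(z-m_2)(z-m_3)-D\,q_e(z)$, where
$$\begin{aligned}q_e&=z^2-(m_2+m_3-H_{ee})z+m_2m_3|U_{e1}|^2,\\ q_\mu&=z^2-(m_2+m_3-H_{\mu\mu})z+m_2m_3|U_{\mu1}|^2-D(z-H_{\tau\tau}).\end{aligned}$$
With $w_{\alpha i}=q_\alpha(z_i)/p'(z_i)$ and the Jarlskog invariant $J$,
$$\begin{aligned}P_{\alpha\alpha}&=\Big|\sum_iw_{\alpha i}\,e^{-iz_iL/2E}\Big|^2,\\ \Delta_T&=-16J\,m_2m_3(m_3-m_2)\prod_{i>j}\frac{\sin[(z_i-z_j)L/4E]}{z_i-z_j}.\end{aligned} \tag{15}$$
The antineutrino survival probabilities follow from $D\to-D$.

## 9. Two concrete examples at L = 1300 km and 2900 km

We take the normal-ordering values of Ref. [15]:

- $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{23}=0.470$ and $\sin^2\theta_{13}=0.02215$, so that $J=0.03353\sin\delta$;
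- $m_2=0.0749$ and $m_3=2.513$, in units of $10^{-3}\,{\rm eV}^2$.

We use $\kappa=0.43$, the larger of the two $\bar\nu_e/\nu_e$ rate ratios in the tables of Ref. [3]. The two configurations are:

- $L=1300$ km, $\rho=2.85\ {\rm g/cm^3}$, with $\mu^-$ at 3 GeV and $\mu^+$ at 4.5 GeV;
- $L=2900$ km, $\rho=3.2\ {\rm g/cm^3}$, with $\mu^-$ at 7.5 GeV and $\mu^+$ at 11.25 GeV.

### 9.1 Violation of the inequality

For $\cos\delta=0$, the polynomials are
$$\begin{aligned}q_e&=z^2-2.50968z+0.12737,\\ q_\mu&=z^2-1.40524z+0.03208-D(z-1.32702).\end{aligned}$$
As a worked case, take 2900 km and 5.8 GeV, where $D=1.40314$ and $L/4E=0.63347$ in these units. The neutrino roots are $(0.05093,\,1.36003,\,2.58008)$. For antineutrinos,
$$\begin{aligned}z&=(-1.36093,\ 0.05267,\ 2.49302),\\ w_e&=(0.99028,\ 0.00060,\ 0.00913),\\ w_\mu&=(0.00461,\ 0.52968,\ 0.46571).\end{aligned}$$
Equations (4), (9) and (15) then give the corresponding row of Table 1.

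**Table 1.** The discriminant for $\delta=-\pi/2$. $T$ invariance requires $W\le0$.

| $L$ (km) | $E$ (GeV) | $\Delta_T$ | $1-\bar P_{ee}$ | $\bar P_{\mu\mu}$ | $1-P_{ee}$ | $a$ | $b$ | $W$ |
|---|---|---|---|---|---|---|---|---|
| 1300 | 2.6 | 0.0298 | 0.0534 | 0.0053 | 0.127 | 0.272 | 0.313 | **0.0137** |
| 2900 | 5.0 | 0.0379 | 0.0095 | 0.0544 | 0.205 | 0.516 | 0.272 | **0.0182** |
| 2900 | 5.4 | 0.0348 | 0.0132 | 0.0128 | 0.192 | 0.463 | 0.281 | **0.0251** |
| 2900 | 5.8 | 0.0314 | 0.0165 | 0.0044 | 0.177 | 0.402 | 0.291 | **0.0235** |
| 2900 | 6.2 | 0.0280 | 0.0190 | 0.0183 | 0.163 | 0.332 | 0.303 | **0.0161** |
| 2900 | 6.6 | 0.0248 | 0.0210 | 0.0465 | 0.149 | 0.250 | 0.317 | **0.0048** |

*The inequality is violated at both baselines. At 2900 km and 5.8 GeV, three quarters of the $T$ asymmetry survives the loss of all charge information.*

Other phases are easily covered. The probability $\bar P_{ee}$ does not depend on $\delta$, and $\Delta_T\propto\sin\delta$. A non-zero $\cos\delta$ adds $0.0686\cos\delta\;m_2(m_3+D-z)$ to $q_\mu$, with $D<0$ for antineutrinos. In the worked case this changes $\sum_i|w_{\mu i}|$, and also the $\bar\nu_\mu$ survival amplitude, by at most $\sum_i|\delta w_{\mu i}|\le0.0047$. Hence $\bar P_{\mu\mu}\le0.0051$ for all $\delta$, and
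$$W\ge-0.03137\sin\delta-0.0081 .$$
The violation therefore persists for all $\sin\delta<-0.26$. Lowering $E_\mu$ towards 5.8 GeV sends $a\to0$ and $b\to0.358$, which extends the range to $\sin\delta<-0.06$.

### 9.2 Statistical reach

Reference [3] quotes 41690 $\nu_\mu$ charged current events for $10^{21}$ decays at 7.5 GeV, with 10 kton at 732 km. With $\sigma\propto E$, the spectrum is $n\propto x^3(3-2x)$, and 40.9% of these events lie between 5.0 and 6.6 GeV.

We take 40 kton at 2900 km, with $10^{22}$ $\mu^-$ and $7.5\times10^{21}$ $\mu^+$ decays. This is 1.75 times the exposure assumed in Ref. [7]. It gives $N=\int n\,dE=4.35\times10^4$ in the window.

To bound the variance, we use the form $c_{23}S_2+s_{23}e^{\pm i\delta}S_3$ of the two appearance amplitudes, where $|S_2|^2+|S_3|^2=1-P_{ee}$ [16]. For $\cos\delta=0$ it implies
$$0.94\,(1-P_{ee})\le P_{\mu e}+P_{e\mu}\le1.06\,(1-P_{ee}).$$
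Simpson's rule on Table 1, with weight $n$, gives $\langle W\rangle=0.0189$, $\langle a\rangle=0.384$ and $\langle X+Y\rangle\le0.57$. For the ideal detector at $\delta=-\pi/2$,
$$N_0\simeq16700,\qquad N_e-N_0-N_\mu\simeq820,\qquad\sqrt{N_e+N_\mu}\lesssim157 .$$
*Two counts thus give a violation of about five standard deviations.* With $\theta=0.033$, Eq. (8) gives $\langle\ln\Lambda\rangle\simeq13.6$, or $p\sim10^{-6}$.

This figure is statistical only. We estimate three degradations.

- An error of 1% on $N_0$ is as large as the statistical error.
- Raising $\lambda$ by 5% costs at most about 180 events.
- A Gaussian resolution $s$ adds approximately $\frac12s^2(nW)''$ to $nW$. From Table 1, the relative loss is about $1.1\,(s/{\rm GeV})^2$, or a quarter for 8% resolution.

Tau and neutral current backgrounds leave Eq. (7) valid, but their cost in sensitivity requires a detector simulation.

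### 9.3 Comparison with a magnetized detector

On the same beams and window, perfect charge separation with a 20% electron efficiency would give a squared significance
$$\frac{N\langle\Delta_T\rangle^2}{5\langle P_{\mu e}\rangle+\langle P_{e\mu}\rangle}\lesssim1.7\times10^{-3}\,N .$$
The counting test gives $6.3\times10^{-4}\,N$. Within this window, the magnet is therefore worth less than a factor of three in mass, even granting it a charge measurement above 5 GeV.

A magnetized detector can also use the rest of the spectrum and the antineutrino channels, so its full advantage is larger. We do not claim a better reach per kiloton.

## 10. Conclusion

Lepton charge measurement is not necessary for a direct study of $CP$ and $T$ violation at a neutrino factory. We have shown that:

1. Unpolarized muons stored at energies in the ratio $3:2$ give exactly matched $\nu_e$ and $\nu_\mu$ beams.
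2. $T$ invariance then implies the counting inequality (7), for any detector and any probabilities obeying Eq. (1).
3. For an ideal charge-blind detector under conditions (10), this inequality is the only constraint from $T$ invariance, and its weighted form is the optimal test.
4. Standard oscillations violate it at 1300 km and at 2900 km. The second baseline was outside the reach of the magnetized $T$ test of Ref. [3].
5. A scan of the muon energy determines all twelve probabilities without any charge information.

We have demonstrated the two-run violation for the normal ordering with $\sin\delta<0$. For the other cases, Section 7 proves that a finite charge-blind test exists, but we have not established the exposure it needs.
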